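\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Chat}{\widehat{\mathcal{C}}}
\newcommand{\intset}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\title{A short proof of the coverage upper bounds\\
in one-shot federated conformal prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider conformal prediction with $m$ agents who hold $n$ calibration points
each and send a single message to a server. Humbert, Le~Bars, Bellet and Arlot
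proved that their training-conditionally valid algorithms exceed the nominal
coverage by $\mathcal{O}((mn)^{-1/2})$, which is the centralized rate. We give a
short proof of this theorem. It consists of a pigeonhole argument over the order
of the local quantile, followed by Hoeffding's inequality. No limit theorem and no
regularity or concentration estimate for the Beta distribution is needed. The
resulting bound has a smaller constant, and it holds for every $n\ge1$ as soon as
$m$ passes an explicit threshold. The same pigeonhole argument gives their upper
bound on the marginal coverage.
\end{abstract}

\section{Introduction}

\subsection{Problem statement and motivation}

In one-shot federated set prediction, a data set $\calD$ is shared among $m$
agents, each of whom may write once to a server. From these messages, the server
builds a set $\Chat(X)$ meant to contain the label $Y$ of a new point. The
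\emph{coverage} of this set is the random variable
\[
1-\alpha(\calD):=\P\bigl(Y\in\Chat(X)\,\big\vert\,\calD\bigr).
\]
Given $\alpha,\beta\in(0,1)$, the set is \emph{marginally valid} if the coverage
has mean at least $1-\alpha$. It is \emph{training-conditionally valid} if the
coverage is at least $1-\alpha$ with probability at least $1-\beta$.

The whole label space is valid in both senses, so the quality of a method lies in
how little it overshoots $1-\alpha$. The main theorem of Humbert, Le~Bars, Bellet
and Arlot \cite[Theorem~17]{HLBA24} bounds this overshoot for their two
training-conditional algorithms, QQC and QQC-Fast. Suppose that each agent has $n$
calibration points and that the scores are almost surely distinct. The theorem
states that, for $n\ge n_0'(\alpha)$ and $m\ge m_0'(\beta)$, both algorithms satisfy
\begin{equation}\label{eq:old}
\P\left(1-\alpha(\calD)\le 1-\alpha+\frac{12\lambda}{\sqrt{(m+2)(n+2)}}\right)
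\ge1-\beta,
\qquad
\lambda:=\max\bigl\{2\sqrt{\log(1/\beta)},\,1\bigr\}.
\end{equation}
Pooling all $mn$ points on one machine would give the same rate. Our aim is an
elementary proof of \eqref{eq:old}.

\subsection{Related works}

Training-conditional validity goes back to the tolerance regions of Wilks
\cite{Wilks}, and was studied for split conformal prediction by Vovk \cite{Vovk}.
The quantile-of-quantiles estimator was introduced in \cite{HLBA23}. The four
algorithms analyzed below, and the rates we prove for them, are due to
\cite{HLBA24}. More recent work on federated calibration addresses covariate shift
\cite{Vejling} and group-conditional guarantees \cite{Wen}.

The only earlier proof of \eqref{eq:old} that we know is the original one. It lets
the agents send their score of rank $\lceil n(1-\alpha)\rceil$, and has three
ingredients. The first is a local Lipschitz bound for Beta quantile functions
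\cite[Theorem~25]{HLBA24}, derived in four steps from unimodality and
concentration, with an auxiliary supremum that is estimated numerically. The
second is the sub-Gaussianity of the Beta distribution \cite{MA}. The third is the
central limit theorem for order statistics, which locates the point where the
Lipschitz bound is applied and leaves $n_0'(\alpha)$ unspecified.

The tools we use instead have precedents. Controlling a quantile of local
estimators by counting those that fall below a level is the usual
median-of-means argument; see for instance Minsker and Strawn \cite{MS}, who
combine it with a normal approximation. Our Lemma~\ref{lem:key} is a lower bound
on the distance between two binomial laws, and its order of magnitude is known:
Liu et al.\ \cite{Liu} obtain it through Stirling's formula. Closest to our
derivation is Kontorovich's treatment of Poisson-binomial laws \cite{Kont}, which
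also interpolates the parameters and uses a second moment. The classical
inequality between a variance and a largest atom is proved here as in
\cite[Proposition~2.1 and Corollary~3.2]{BMM}.

\subsection{Contributions}

Our starting point is that the algorithms optimize over the rank $\ell$ that the
agents send. It is therefore enough to show that \emph{some} rank is good, and
there is no need to analyze a particular one. Fix an interval of length
$t\le n^{-1/2}$ in $[0,1]$. The probabilities that the $n$ order statistics of a
uniform sample fall in it add up to $nt$, and they are spread over
$\mathcal{O}(\sqrt n)$ ranks. Hence one of them is at least of order $t\sqrt n$
(Lemma~\ref{lem:key}). By Hoeffding's inequality, $m$ agents resolve differences
of probability of order $m^{-1/2}$, so $t$ can be taken of order $(mn)^{-1/2}$.
This leads to the following results.
\begin{itemize}
\item Theorem~\ref{thm:cond} gives \eqref{eq:old} with the overshoot
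$2\lambda/\sqrt{mn}$, for all $n\ge1$ and all $m\ge16\max\{1,\log(1/\beta)\}$. Its
entire proof is in Appendices~\ref{app:law}, \ref{app:key} and~\ref{app:cond}.
Beyond textbook facts, it relies only on Hoeffding's inequality.
\item Theorem~\ref{thm:marg} gives the marginal upper bound
\cite[Theorem~16]{HLBA24}, with a smaller constant, for all $n\ge1$ and $m\ge3$.
\end{itemize}
No result of \cite{HLBA24} is assumed. Two auxiliary facts from that paper,
Lemmas~\ref{lem:law} and~\ref{lem:jensen} below, are proved again. The second is
used only in the marginal case.

\section{Preliminaries}

\subsection{The quantile-of-quantiles and its coverage}

Write $\intset{n}=\{1,\dots,n\}$. A real-valued score function $s$ is learned from
independent data; we condition on these data and treat $s$ as fixed. The
calibration points $(X_{i,j},Y_{i,j})$, $i\in\intset{n}$, $j\in\intset{m}$, and the
test point $(X,Y)$ are i.i.d. Agent $j$ holds the scores
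$S_{i,j}=s(X_{i,j},Y_{i,j})$, $i\in\intset n$, whose cdf is denoted by $F_S$. The
scores, including $s(X,Y)$, are almost surely distinct exactly when $F_S$ is
continuous.

Given $(\ell,k)\in\intset{n}\times\intset{m}$, every agent reports its $\ell$-th
smallest score, and $S_{(\ell,k)}$ is the $k$-th smallest report. The prediction
set is
\[
\Chat_{\ell,k}(x)=\{y: s(x,y)\le S_{(\ell,k)}\},
\]
and its coverage is $F_S(S_{(\ell,k)})$.

Let $U_{(\ell,k)}$ be the same statistic computed from i.i.d.\ uniform variables
$U_{i,j}$ on $[0,1]$. Let $G_{\ell,k}$ be its cdf and $M_{\ell,k}$ its mean. The
$\ell$-th smallest of $n$ uniform variables has cdf and density
\begin{equation}\label{eq:F}
F_\ell(u)=\P\bigl(\Bin(n,u)\ge\ell\bigr),\qquad
F_\ell'(u)=n\,\P\bigl(\Bin(n-1,u)=\ell-1\bigr),\qquad u\in[0,1].
\end{equation}

\begin{lemma}[{\cite[Theorem~10]{HLBA24}}]\label{lem:law}
The coverage of $\Chat_{\ell,k}$ is stochastically at least $U_{(\ell,k)}$, and it
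has the law of $U_{(\ell,k)}$ when $F_S$ is continuous. Moreover,
\begin{equation}\label{eq:G}
G_{\ell,k}(u)=\P\bigl(\Bin(m,F_\ell(u))\ge k\bigr),\qquad u\in[0,1].
\end{equation}
\end{lemma}

The proof is recalled in Appendix~\ref{app:law}. By \eqref{eq:F} and \eqref{eq:G},
$F_\ell$ and $G_{\ell,k}$ are continuous increasing bijections of $[0,1]$. The
closed form of $M_{\ell,k}$ is not needed, but Appendix~\ref{app:closed} derives it
for completeness.

\subsection{Choice of the quantiles}\label{sec:algos}

From now on, $p:=1-\alpha$ and $L:=\log(1/\beta)$. For $\ell\in\intset n$, define
the positive integers
\begin{equation}\label{eq:k}
k^{\mathrm m}_\ell=\Bigl\lceil \bigl(m+\tfrac12\bigr)F_\ell(p)+\tfrac12\Bigr\rceil,
\qquad
k^{\mathrm c}_\ell=\Biggl\lceil (m+1)\biggl(F_\ell(p)
+\sqrt{\frac{L}{2(m+2)}}\,\biggr)\Biggr\rceil .
\end{equation}
Each of Algorithms 1--4 of \cite{HLBA24} minimizes a criterion over a set of
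candidate pairs $(\ell,k)\in\intset n\times\intset m$:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Algorithm & Candidates & Criterion\\
\hline
QQM & $M_{\ell,k}\ge p$ & $M_{\ell,k}$\\
QQM-Fast & $k=k^{\mathrm m}_\ell\le m$ & $F_\ell^{-1}\bigl(k/(m+\frac12)\bigr)$\\
QQC & $G_{\ell,k}^{-1}(\beta)\ge p$ & $G_{\ell,k}^{-1}(1-\beta)$\\
QQC-Fast & $k=k^{\mathrm c}_\ell\le m$ & $G_{\ell,k}^{-1}(1-\beta)$\\
\hline
\end{tabular}
\end{center}
The output is $\Chat_{\ell,k}$ for a minimizing pair, which does not depend on the
data. If there is no candidate, the output is the whole label space, whose
coverage is $1$.

\section{Upper bounds on the coverage}

\subsection{Marginal coverage}

Let $M^*$ and $\widetilde M$ be the values of $M_{\ell,k}$ at the pairs selected by
QQM and QQM-Fast respectively, with the value $1$ when there is no candidate. By
Lemma~\ref{lem:law}, they are the expected coverages when the scores are almost
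surely distinct.

\begin{theorem}\label{thm:marg}
Let $\alpha\in(0,1)$, $n\ge1$, $m\ge3$ and $t=6/\bigl((2m+1)\sqrt n\bigr)$. Then
\[
1-\alpha\le M^*\le\widetilde M\le1-\alpha+t .
\]
If $t\le\alpha$, and in particular if $n\ge\alpha^{-2}$, both algorithms have a
candidate.
\end{theorem}

The proof is in Appendix~\ref{app:marg}. As $n+2\le3n$, we have
$t\le11/\bigl((2m+1)\sqrt{n+2}\bigr)$. This contains \cite[Theorem~16]{HLBA24},
which has $27$ in place of $11$ and requires $m\ge18$ and $n\ge n_0(\alpha)$.

\subsection{Training-conditional coverage}

We now state the main result, with $\lambda=\max\{2\sqrt L,1\}$ as in
\eqref{eq:old}.

\begin{theorem}\label{thm:cond}
Let $\alpha,\beta\in(0,1)$, $n\ge1$, $m\ge16\max\{1,L\}$ and
$t=2\lambda/\sqrt{mn}$. The coverage of QQC, and that of QQC-Fast, satisfies
\begin{equation}\label{eq:valid}
\P\bigl(1-\alpha(\calD)\ge1-\alpha\bigr)\ge1-\beta
\end{equation}
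and, if the scores are almost surely distinct,
\begin{equation}\label{eq:upper}
\P\bigl(1-\alpha(\calD)\le1-\alpha+t\bigr)\ge1-\beta .
\end{equation}
If $t\le\alpha$, and in particular if $n\ge\alpha^{-2}$, both algorithms have a
candidate.
\end{theorem}

The proof is in Appendix~\ref{app:cond}. As $(m+2)(n+2)\le9mn$, we have
$t\le6\lambda/\sqrt{(m+2)(n+2)}$. Thus \eqref{eq:upper} implies \eqref{eq:old},
with explicit thresholds and half the constant.

\begin{remark}
The appendix of \cite{HLBA24} also treats the criterion
$G^{-1}_{\ell,k}(1-\beta')$ for an arbitrary $\beta'\in(0,1)$. Put
$L'=\log(1/\beta')$ and $\lambda=\max\{\sqrt L+\sqrt{L'},1\}$, and assume
$m\ge\max\{16,4\lambda^2\}$. Then \eqref{eq:upper} holds for these variants with
$1-\beta'$ on the right. The only change in the proof is to replace $h$ by
$\sqrt{mL'/2}$ and $\beta$ by $\beta'$ in Steps 2 and~3.
\end{remark}

\section{Discussion}

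Both upper bounds come from the existence of a single rank $\ell$ for which
$F_\ell$ rises steeply just above $1-\alpha$. The variance bound behind this fact
can also be made sensitive to $\alpha$. For $n\alpha\ge1$, this gives an overshoot
of at most $5\lambda\sqrt{\alpha/(mn)}$ in Theorem~\ref{thm:cond}
(Remark~\ref{rk:alpha}).

The pigeonhole argument does not name the good rank. Consequently, it does not
reproduce two by-products of the original proof, namely the general Lipschitz
estimate \cite[Theorem~25]{HLBA24} and the guarantee for the prescribed rank
$\lceil n(1-\alpha)\rceil$ \cite[Remark~18]{HLBA24}. Neither is part of the
theorems proved here. We also do not address the conjecture of \cite{HLBA24} that
$M^*\le1-\alpha+\mathcal{O}(1/(mn))$.

\begin{thebibliography}{99}\small
\bibitem{BMM} S.~G. Bobkov, A.~Marsiglietti and J.~Melbourne. Concentration
functions and entropy bounds for discrete log-concave distributions.
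arXiv:2007.11030, 2020.
\bibitem{DN} H.~A. David and H.~N. Nagaraja. \emph{Order Statistics}, 3rd edition.
Wiley, 2003.
\bibitem{Hoef} W.~Hoeffding. Probability inequalities for sums of bounded random
variables. \emph{J. Amer. Statist. Assoc.} 58:13--30, 1963.
\bibitem{HLBA23} P.~Humbert, B.~Le~Bars, A.~Bellet and S.~Arlot. One-shot
federated conformal prediction. \emph{ICML}, PMLR 202:14153--14177, 2023.
\bibitem{HLBA24} P.~Humbert, B.~Le~Bars, A.~Bellet and S.~Arlot. Marginal and
training-conditional guarantees in one-shot federated conformal prediction.
arXiv:2405.12567, 2024.
\bibitem{Kont} A.~Kontorovich. TV homogenization inequalities. arXiv:2601.04079,
2026.
\bibitem{Liu} Y.~Liu, A.~T. Suresh, F.~Yu, S.~Kumar and M.~Riley. Learning
discrete distributions: user vs item-level privacy. arXiv:2007.13660, 2020.
\bibitem{MA} O.~Marchal and J.~Arbel. On the sub-Gaussianity of the Beta and
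Dirichlet distributions. \emph{Electron. Commun. Probab.} 22, 2017.
\bibitem{MS} S.~Minsker and N.~Strawn. Distributed statistical estimation and
rates of convergence in normal approximation. arXiv:1704.02658, 2017.
\bibitem{Renyi} A.~R\'enyi. On the theory of order statistics. \emph{Acta Math.
Acad. Sci. Hungar.} 4:191--231, 1953.
\bibitem{Vejling} M.~V. Vejling, C.~A.~N. Biscio, A.~Mazoyer, P.~Popovski and
S.~R. Pandey. Multi-agent conformal prediction with personalized statistical
validity. arXiv:2606.00717, 2026.
\bibitem{Vovk} V.~Vovk. Conditional validity of inductive conformal predictors.
\emph{ACML}, PMLR 25:475--490, 2012.
\bibitem{Wen} H.~Wen, O.~Simeone and H.~Xing. Efficient federated conformal
prediction with group-conditional guarantee. arXiv:2603.14198, 2026.
\bibitem{Wilks} S.~S. Wilks. Determination of sample sizes for setting tolerance
limits. \emph{Ann. Math. Statist.} 12:91--96, 1941.
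\end{thebibliography}

\appendix

\section{Key results on order statistics}

\subsection{Proof of Lemma~\ref{lem:law}}\label{app:law}

Realize the scores as $S_{i,j}=F_S^{-1}(U_{i,j})$, where $F_S^{-1}$ is the
generalized inverse. Nondecreasing maps commute with order statistics, so the
coverage is $F_S(F_S^{-1}(U_{(\ell,k)}))$. This is at least $U_{(\ell,k)}$, with
equality when $F_S$ is continuous. Next, $U_{(\ell,k)}\le u$ means that at least
$k$ agents have their $\ell$-th smallest uniform variable in $[0,u]$. Each agent
does so independently with probability $F_\ell(u)$, which gives \eqref{eq:G}.
\qed

\subsection{The pigeonhole lemma}\label{app:key}

\begin{lemma}\label{lem:key}
Let $n\ge1$, $0<t\le n^{-1/2}$ and $0\le p\le1-t$. There is an $\ell\in\intset n$
such that
\[
F_\ell(p+t)-F_\ell(p)\ge\frac{t\sqrt n}{2}.
\]
\end{lemma}

\begin{proof}
Let $V$ be uniform on $[p,p+t]$ and, given $V$, let $R\sim\Bin(n-1,V)$.
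Integrating the density in \eqref{eq:F} gives
\[
F_\ell(p+t)-F_\ell(p)=nt\,\P(R=\ell-1),\qquad \ell\in\intset n .
\]
So we must show that $b:=\max_r\P(R=r)$ is at least $1/(2\sqrt n)$.

Let $W$ be the sum of $R$ and an independent uniform variable on $[0,1]$. By the
law of total variance,
\begin{equation}\label{eq:var}
\Var W=(n-1)\,\E[V(1-V)]+\frac{(n-1)^2t^2}{12}+\frac1{12}
\le\frac{n-1}{4}+\frac{n-1}{12}+\frac1{12}\le\frac n3 .
\end{equation}
On the other hand, $W$ has a density bounded by $b$. Hence
$\P(|W-\E W|>x)\ge1-2bx$ for $x\ge0$, and
\[
\Var W=\int_0^\infty 2x\,\P(|W-\E W|>x)\,\mathrm dx
\ge\int_0^{1/(2b)}2x(1-2bx)\,\mathrm dx=\frac1{12b^2}.
\]
Comparing the two bounds gives $b^2\ge1/(4n)$.
\end{proof}

\begin{remark}\label{rk:alpha}
For $p=1-\alpha$ we also have $V(1-V)\le\alpha$. Define $\tau>0$ by
$\tau^2=4\alpha/n+1/(3n^2)$. If $t\le\min\{\tau,\alpha\}$, the equality in
\eqref{eq:var} gives
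\[
\Var W\le n\alpha+\frac{n^2\tau^2}{12}+\frac1{12}=\frac{n^2\tau^2}{3},
\]
so that $F_\ell(p+t)-F_\ell(p)\ge t/(2\tau)$ for some $\ell$. The inequalities of
Theorems~\ref{thm:marg} and~\ref{thm:cond} therefore hold, by the same proofs, with
$n^{-1/2}$ replaced by $\tau$ in the definition of $t$. When $n\alpha\ge1$, we have
$2\tau\le5\sqrt{\alpha/n}$.
\end{remark}

\section{Proofs of the upper bounds}

\subsection{Proof of Theorem~\ref{thm:cond}}\label{app:cond}

Let $h=\sqrt{mL/2}$. Hoeffding's inequality \cite{Hoef} states that, for every
$u\in[0,1]$,
\begin{equation}\label{eq:hoef}
\P\bigl(\Bin(m,u)\ge mu+h\bigr)\le\beta
\qquad\text{and}\qquad
\P\bigl(\Bin(m,u)\le mu-h\bigr)\le\beta .
\end{equation}
Since $m\le(m+1)^2/(m+2)\le m+1$ and $0\le F_\ell(p)\le1$, the definition
\eqref{eq:k} gives, for every $\ell$,
\begin{equation}\label{eq:kc}
mF_\ell(p)+h\;\le\;k^{\mathrm c}_\ell\;<\;mF_\ell(p)+2+\sqrt{(m+1)L/2}\,.
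\end{equation}

\paragraph{Step 1: validity.}
Let $(\ell,k)$ be a candidate of QQC-Fast. By \eqref{eq:G}, \eqref{eq:hoef} and the
left inequality in \eqref{eq:kc}, we have $G_{\ell,k}(p)\le\beta$. This says that
$(\ell,k)$ is also a candidate of QQC. Any pair selected by either algorithm thus
satisfies $G_{\ell,k}(p)\le\beta$, and \eqref{eq:valid} follows from
Lemma~\ref{lem:law}. If there is no candidate, \eqref{eq:valid} is trivial.

\paragraph{Step 2: one good candidate.}
The assumption on $m$ gives $m\ge4\lambda^2$, that is, $t\le n^{-1/2}$. In
particular, $n\ge\alpha^{-2}$ implies $t\le\alpha$. If $t>\alpha$, then
\eqref{eq:upper} holds because a coverage is at most $1$. So assume $t\le\alpha$.

Take the rank $\ell$ given by Lemma~\ref{lem:key}, for which
$F_\ell(p+t)-F_\ell(p)\ge\lambda/\sqrt m$, and let $k=k^{\mathrm c}_\ell$. As
$m\ge16$, we have $1\le\frac14\sqrt m$ and $\sqrt{(m+1)/2}\le\frac34\sqrt m$. The
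right inequality in \eqref{eq:kc} then gives
\begin{align*}
k-1+h&<mF_\ell(p)+1+2\sqrt L\,\sqrt{(m+1)/2}\\
&\le mF_\ell(p)+\lambda\sqrt m\;\le\; mF_\ell(p+t).
\end{align*}
First, this shows that $k-1<m$. So $(\ell,k)$ is a candidate of QQC-Fast and, by
Step~1, of QQC. Second, by \eqref{eq:G} and \eqref{eq:hoef},
\[
1-G_{\ell,k}(p+t)=\P\bigl(\Bin(m,F_\ell(p+t))\le k-1\bigr)\le\beta .
\]

\paragraph{Step 3: conclusion.}
Both algorithms have a candidate whose criterion $G^{-1}_{\ell,k}(1-\beta)$ is at
most $p+t$. The pairs they select have a criterion that is no larger. When the
scores are almost surely distinct, Lemma~\ref{lem:law} identifies this criterion
with the $(1-\beta)$-quantile of the coverage, which proves \eqref{eq:upper}.
\qed

\subsection{Proof of Theorem~\ref{thm:marg}}\label{app:marg}

Here the role of Hoeffding's inequality is played by the following lemma. Its
proof is the classical Jensen argument \cite[Section~4.5]{DN} invoked in
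\cite{HLBA24}.

\begin{lemma}[{\cite[Proposition~8]{HLBA24}}]\label{lem:jensen}
For all $(\ell,k)\in\intset n\times\intset m$,
\[
\frac{k-1/2}{m+1/2}<F_\ell(M_{\ell,k})<\frac{k}{m+1/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:F}, the ratio
\[
\frac{F_\ell(u)}{F_\ell'(u)}=\frac u\ell\sum_{i=\ell}^n
\frac{\binom ni}{\binom n\ell}\Bigl(\frac u{1-u}\Bigr)^{i-\ell}
\]
increases on $(0,1)$, so $\log F_\ell$ is concave. The variable
$F_\ell(U_{(\ell,k)})$ is the $k$-th smallest of $m$ independent uniform variables.
Hence $-\log F_\ell(U_{(\ell,k)})$ is the $k$-th largest of $m$ independent
standard exponential variables, whose mean is $\sum_{i=k}^m1/i$ \cite{Renyi}.
Jensen's inequality and the strict convexity of $x\mapsto1/x$ give
\[
\log F_\ell(M_{\ell,k})\ge-\sum_{i=k}^m\frac1i
>-\int_{k-1/2}^{m+1/2}\frac{\mathrm dx}{x}=\log\frac{k-1/2}{m+1/2}.
\]
This is the lower bound. Replacing each $U_{i,j}$ by $1-U_{i,j}$ shows that
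$F_{n+1-\ell}(M_{n+1-\ell,\,m+1-k})=1-F_\ell(M_{\ell,k})$. The upper bound is thus
the lower bound for the pair $(n+1-\ell,m+1-k)$.
\end{proof}

We turn to the theorem. By \eqref{eq:k} and the lower bound of
Lemma~\ref{lem:jensen}, every candidate of QQM-Fast satisfies
$F_\ell(M_{\ell,k})>F_\ell(p)$, so it is a candidate of QQM. Therefore
$p\le M^*\le\widetilde M$.

Since $m\ge3$, we have $t\le n^{-1/2}$, so $n\ge\alpha^{-2}$ implies $t\le\alpha$.
If $t>\alpha$, then $\widetilde M\le1<p+t$. Otherwise, Lemma~\ref{lem:key} gives a
rank $\ell$ with $F_\ell(p+t)-F_\ell(p)\ge3/(2m+1)$, and then
\[
k^{\mathrm m}_\ell<\bigl(m+\tfrac12\bigr)F_\ell(p)+\tfrac32
\le\bigl(m+\tfrac12\bigr)F_\ell(p+t).
\]
So $k^{\mathrm m}_\ell\le m$, and $(\ell,k^{\mathrm m}_\ell)$ is a candidate of
QQM-Fast with criterion at most $p+t$. The selected pair has a criterion that is
no larger. By the upper bound of Lemma~\ref{lem:jensen}, $\widetilde M$ lies below
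that criterion.
\qed

\section{Closed form of the expected coverage}\label{app:closed}

The formula for $M_{\ell,k}$ in \cite[Theorem~5]{HLBA24} can be obtained by
counting. The ranks of the $mn$ variables $U_{i,j}$ form a uniform permutation,
independent of the sorted values, and the $r$-th sorted value has mean $r/(mn+1)$.
Hence $(mn+1)M_{\ell,k}$ is the expected rank of $U_{(\ell,k)}$.

Let $i_j$ be the number of variables of agent $j$ that are at most $U_{(\ell,k)}$,
so that this rank is $|i|=i_1+\dots+i_m$. The agent who owns $U_{(\ell,k)}$ has
$i_j=\ell$, exactly $k-1$ other agents have $i_j\ge\ell$, and the rest have
$i_j<\ell$. These roles can be assigned in $k\binom mk$ ways, which contribute
equally. For a fixed assignment, a compatible vector $i$ occurs exactly when the
$|i|$ smallest variables include $i_j$ variables of agent $j$ for every $j$, and
the largest of them belongs to the owner. This event has probability
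$\frac{\ell}{|i|}\prod_j\binom n{i_j}\big/\binom{mn}{|i|}$. Multiplying by $|i|$
and summing gives
\[
M_{\ell,k}=\frac{k\binom mk\,\ell}{mn+1}
\sum_{\substack{\ell\le i_1,\dots,i_{k-1}\le n,\ \ i_k=\ell\\
0\le i_{k+1},\dots,i_m\le\ell-1}}
\frac{\prod_{j=1}^m\binom n{i_j}}{\binom{mn}{|i|}} .
\]
Since $\ell\binom n\ell=1/\mathrm B(\ell,n-\ell+1)$, where $\mathrm B$ is the Beta
function, this is the formula of \cite{HLBA24} with the last $m-k$ indices
stopping at $\ell-1$, as they do in the computation carried out there. The upper
limit $n$ displayed in their statement is a misprint: for $n=\ell=k=1$ and $m=2$,
it would give $1$ instead of $1/3$.

\end{document}
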